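\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\ve}{\varepsilon}
\newcommand{\by}{\mathbf y}
\newcommand{\tp}{\tilde p}
\newcommand{\cN}{\mathcal N}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cZ}{\mathcal Z}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\numberwithin{equation}{section}

\begin{document}
\title[Infinitely many pinch-off profiles]{On the countable family of self-similar pinch-off profiles for the axisymmetric surface diffusion flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the axisymmetric surface diffusion flow in $\R^3$ has infinitely many self-similar solutions that pinch off in finite time. Such a family was predicted numerically by Bernoff, Bertozzi and Witelski in 1998, and so far one profile had been shown to exist. Our profiles are positive, even and asymptotic to double cones, with slopes $c_k\sim\log k/(4\pi k)$. They are selected by an exponentially small oscillation, whose phase we determine by continuing solutions into a complex strip. The proof is not computer-assisted.
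\end{abstract}
\maketitle

\section{Introduction}

This article concerns the shapes a surface of revolution can take as surface diffusion breaks it in two. We show that infinitely many self-similar shapes exist, and we find the rate at which their cone angles tend to zero. We first recall the problem and its history, and then describe the results and the plan of the proof.

\subsection{Pinch-Off by Surface Diffusion}

In Mullins' model \cite{Mu57}, a surface moves with normal velocity $\Delta\mathcal H$, where $\mathcal H$ is the sum of the principal curvatures. For the surface generated by rotating a graph $r=r(t,x)>0$ about the $x$-axis, this law reads
\begin{equation}\label{ASD}
r_t=\frac1r\,\partial_x\Big[\frac{r\,\partial_x\mathcal H(r)}{\sqrt{1+r_x^2}}\Big],\qquad
\mathcal H(r)=\frac1{r\sqrt{1+r_x^2}}-\frac{r_{xx}}{(1+r_x^2)^{3/2}}.
\end{equation}
LeCrone and Simonett \cite{LS13} proved that the periodic problem is well posed and that thin cylinders are nonlinearly unstable. They singled out finite-time pinch-off, long familiar from computations \cite{NM65,CFM96}, as a phenomenon still lacking a proof.

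The function $r(t,x)=(T-t)^{1/4}R\big(x/(T-t)^{1/4}\big)$ solves \eqref{ASD} precisely when
\begin{equation}\label{profile}
\frac1R\,\partial_\xi\Big[\frac{R\,\partial_\xi\mathcal H(R)}{\sqrt{1+R_\xi^2}}\Big]+\frac14(R-\xi R_\xi)=0 .
\end{equation}
We call a positive solution on $\R$ a \emph{profile of slope $c>0$} if $R(\xi)-c|\xi|\to0$ as $|\xi|\to\infty$. Each profile gives a complete embedded solution that pinches off at time $T$ and leaves behind the double cone $r=c|x|$.

Wong, Miksis, Voorhees and Davis \cite{WMVD98} computed a profile with cone half-angle $46.04^\circ$. Bernoff, Bertozzi and Witelski \cite{BBW98} found further ones numerically. They conjectured that the profiles form a countably infinite family of even functions, ordered by decreasing angle. Recently Wheeler \cite{Wh26} proved by interval arithmetic that the first profile exists, and used it to construct closed surfaces that pinch off. To our knowledge, no second profile has been shown to exist.

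\subsection{Main Results}

We establish the infinitude asserted in this conjecture. Theorem~\ref{main} gives
\begin{itemize}
\item[(a)] pairwise distinct even profiles $R_k$, one for every large integer $k$;
\item[(b)] the law $4\pi k\,c_k=\log(1/c_k)+O(1)$ for their slopes;
\item[(c)] the limiting shape of $R_k$, after rescaling, as $k\to\infty$.
\end{itemize}
We do not prove that there are no other profiles, and we do not study stability. Nor do we verify for $R_k$ the hypotheses of the compactification criterion in \cite{Wh26}.

For small slope $c$, equation \eqref{profile} has an even formal solution to all orders in $c$. The obstruction to evenness is an exponentially small capillary wave on the neck. Its phase is captured by working in the complex plane, an idea due to Kruskal and Segur \cite{KS91}; see \cite{AM90,Lo00} for rigorous implementations in other problems. The closest work on similarity solutions is the formal analysis of thin film rupture by Chapman, Trinh and Witelski \cite{CTW13}, where the wave comes from complex singularities of a limiting profile. In our problem those singularities turn out to lie too far from the real axis. The wave is instead produced at a turning point far out on the cone. Its distance from the neck accounts for the logarithm in (b).

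In Section~\ref{S2}, we write \eqref{profile} as a reversible system and introduce a normal form and the slender limit. In Section~\ref{S3}, we construct a connected family of solutions with one conical end that satisfy all symmetry conditions but one. In Section~\ref{S4}, we continue them into a strip and compute the phase of the wave. Section~\ref{S5} shows that the last condition holds whenever this phase is a multiple of $\pi$. The appendix treats the slender limit. It contains the only numerical input, a list of inequalities that can be checked with a pocket calculator.

\medskip
The parameters are chosen in the following order: $\beta>0$ small, an integer $N$ large, an integer $m\ge2N/\beta$, then $Z$ large, and finally $\ve$ small. The letter $C$ denotes absolute constants. Constants implied by $O$ and $\lesssim$ may depend on $\beta,N,m$. They depend on $Z$ only in the region $|z|\le Z$ and in quantities transported through it.

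\section{The Profile System}\label{S2}

\subsection{A Reversible System}
For $X=(\theta,\kappa,d,q,n)$ and $'=d/d\sigma$, consider
\begin{equation}\label{sys}
\begin{gathered}
\theta'=\kappa,\qquad \kappa'=-\sin\theta\cos\theta+d-\tfrac12q,\\
d'=d\sin\theta+\tfrac32n\cos\theta,\qquad q'=3q\sin\theta+n\cos\theta,\qquad n'=4n\sin\theta .
\end{gathered}
\end{equation}
Given a real solution with $n>0$ and $|\theta|<\pi/2$, define $r,x$ by $n=r^4/4$ and $q=xr^3/4$. Then $r'=r\sin\theta$ and $x'=r\cos\theta$. So $(x,r)$ traces a graph $r=R(x)$, on which $\Delta=r^{-2}\partial_\sigma^2$ and $\mathcal H=(\cos\theta-\kappa)/r$. Differentiating gives
\[
\mathcal H'=-\frac{d-q/2}{r},\qquad r^{-2}\mathcal H''=-\tfrac14(r\cos\theta-x\sin\theta),
\]
and the last identity is \eqref{profile}. The graph determines $X$ up to a shift of $\sigma$. The system is reversible under $\mathsf RX=(-\theta,\kappa,-d,-q,n)$, so $R$ is even if the orbit meets the fixed set of $\mathsf R$.

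Where $d,q\ne0$, we also use the variables $e^{2v}=2d/q$, $\Lambda=qe^{3v}$ and $\chi=ne^v/q$. With $E(v)=\frac12(e^{-v}-e^{-3v})=v-2v^2+\dots$ and subscripts for its derivatives, \eqref{sys} becomes
\begin{equation}\label{sys2}
\begin{aligned}
\theta''+\sin\theta\cos\theta&=\Lambda E,&\qquad v'&=-\sin\theta+\chi E_v\cos\theta,\\
(\log\Lambda)'&=-\chi E_{vv}\cos\theta,& (\log\chi)'&=-3\chi E\cos\theta .
\end{aligned}
\end{equation}
There is a line of equilibria $\theta=\kappa=v=\chi=0$, $\Lambda=\tau$. The linearization in $(\theta,\kappa,v)$ along it is
\[
A(\tau)=\begin{pmatrix}0&1&0\\-1&0&\tau\\-1&0&0\end{pmatrix},\qquad \det(\lambda-A)=\lambda^3+\lambda+\tau .
\]
For $0\le\arg\tau\le\pi/2$ we label the eigenvalues so that $\lambda_0=-\tau+O(\tau^3)$ and $\lambda_\pm=\pm i+\tau/2+O(\tau^2)$ near $0$. An eigenvalue can be imaginary only if $\tau$ is. Hence
\begin{equation}\label{signs}
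\Re\lambda_0\le0\le\Re\lambda_\pm .
\end{equation}
The eigenvalues are distinct except at the \emph{turning point} $\tau=i\tau_*$, $\tau_*=2/(3\sqrt3)<1/2$, where $\lambda_0=\lambda_-$. All three are imaginary on $[0,i\tau_*]$.

\subsection{Conical Ends}
For a small angle $\alpha>0$ put
\[
\ve=\sin\alpha,\qquad c=\tan\alpha,\qquad \tau=e^{4\ve\sigma},\qquad z=\frac{\tau}{4\ve}=e^{4s}.
\]
Thus $\partial_\sigma=\tau\partial_z=\ve\partial_s$. Substitute $\theta=\alpha+\ve\vartheta$, $\Lambda=\tau e^l$, $\chi=ce^j$ in \eqref{sys2}, and write $\gamma=e^j\cos\theta/\cos\alpha$. This gives
\begin{align*}
4zE&=e^{-l}\big(\ve^{-1}\sin\theta\cos\theta+16\ve^2(z\partial_z)^2\vartheta\big),& 4zj_z&=-3\gamma E,\\
4zv_z&=-\ve^{-1}\sin\theta+\gamma E_v,& 4zl_z&=-\gamma E_{vv}-4 .
\end{align*}
Taken in this order, the equations determine unique formal series for $v,j,\vartheta,l$ in powers of $1/z$ without constant terms. The coefficients are analytic at $\ve=0$, where $v=1/(4z)+\dots$ and $l=5/(8z)+\dots$. Let $\bar X$ be the truncation after order $N+1$. It solves \eqref{sys2} up to $O(\ve|z|^{-N-1})$.

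Set $\tau_1=\ve^\beta$ and $z_1=\tau_1/(4\ve)$. We distinguish the \emph{core} $|z|\le Z$, the \emph{inner region} $Z\le|z|\le z_1$, and the \emph{outer region} $|\tau|\ge\tau_1$. On any horizontal line in the $\sigma$-plane, $\sigma_1$ denotes the point where $|\tau|=\tau_1$.

\subsection{The Normal Form}
At $X=0$, system \eqref{sys} has the eigenvalues $\pm i,0,0,0$. The reversible Poincar\'e--Dulac theorem \cite[Chapter 3]{HI11} provides analytic coordinates $(b_+,b_-,\by)$ near $0$ in which
\begin{equation}\label{NF}
b_\pm'=\Omega_\pm(\by,b_+b_-)\,b_\pm+O(|X|^m),\qquad \by'=F(\by,b_+b_-)+O(|X|^m).
\end{equation}
Here $b_\pm=\kappa-n\pm i(\theta-d+q/2)+O(|X|^2)$ and $\by=(\tilde d,\tilde q,\tilde n)$. At real points, $\by$ is real and $b_+=\overline{b_-}$. The map $\mathsf R$ exchanges $b_+$ and $b_-$ and changes the signs of $\tilde d$ and $\tilde q$.

The vector field is tangent to $\{n=0\}$, and the homological equations can be solved among fields with this property. So we may assume that $\tilde n/n$ is analytic and nonzero. After a change of $\by$ alone, we may also assume that $\by=(d,q,n)$ on $\{b_\pm=0\}$. This manifold is a graph over $\by$, with $\theta=G(\by)$. Up to $O(|\by|^m)$, the equation $\by'=F(\by,0)$ is the \emph{slow system}, which consists of the last three equations in \eqref{sys} with $\theta=G$.

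Give $d,q,n$ the weights $1,1,2$. By reversibility, $G=d-q/2$ up to terms of weight at least three. Linearizing transversally to the manifold gives the matrix $\left(\begin{smallmatrix}3q/2-d&1\\-1&0\end{smallmatrix}\right)$, up to terms of weight at least two. In the variables $(v,\Lambda,\chi)$ formed from $\by$, these two facts say that
\begin{equation}\label{GOm}
\sin G=\Lambda E+\Lambda^3\Psi_0,\qquad \Omega_\pm(\by,0)=\pm i+\tfrac12\Lambda E_v+\Lambda^2\Psi_\pm,
\end{equation}
with $\Psi_0,\Psi_\pm$ analytic in $(v,\chi/\Lambda,\Lambda)$. At $v=\chi=0$ we have $G=0$, $\partial_vG=-\lambda_0(\Lambda)$ and $\Omega_\pm=\lambda_\pm(\Lambda)$, up to $O(\Lambda^{m-C})$. This follows by comparison with the line of equilibria.

In the inner region let $a=v-\bar v$ and $\tp=(l-\bar l,j-\bar j)$, where $v,l,j$ are formed from $\by$.

\begin{lemma}\label{inner}
In the inner region, for small $a,\tp,b_\pm$,
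\begin{align}
a_z&=\Big(\frac{\lambda_0(\tau)}\tau-\frac5{8z}\Big)a+f_0(\tau)a^2\label{aeq}\\
&\qquad+O\Big(|a|^3+\frac{|a|^2+|\tau a|+|\tp|}{|z|}+\frac{|a|}{|z|^2}+|a||\tp|+\mathsf e\Big),\notag\\
\tp_z&=\frac1z\Big(\tp_2-\tfrac{13}4a,\,-\tfrac34a\Big)+O\Big(\frac{(|a|+|\tp|)^2}{|z|}+\frac{|a|+|\tp|}{|z|^2}+\mathsf e\Big).\label{peq}
\end{align}
Here $f_0$ is analytic at $0$, and $\mathsf e=|z|^{-N-2}+\ve^{-C}|b_+b_-|$. Moreover $b_\pm(\bar X)=O(\ve|z|^{-N-1})$.
\end{lemma}

\begin{proof}
Along $\bar X$, the first equation in \eqref{NF} holds with error $O(\ve|z|^{-N-1})$, and $\Omega_\pm$ is close to $\pm i$. Integrate over vertical segments of length $1/\ve$, upward for $b_+$ and downward for $b_-$. This proves the last claim. Hence $(\bar v,\bar l,\bar j)$ solves the slow system, written in the variable $z$, up to $O(|z|^{-N-2})$.

By \eqref{GOm}, the slow equation for $v$ is
\[
v_z=e^l\big[-E-\Lambda^2\Psi_0+(\chi/\Lambda)E_v\cos G\big].
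\]
The $v$-derivative of its right side at $\bar X$ is
\[
\lambda_0(\tau e^{\bar l})/\tau+4\bar v-1/z+O(|z|^{-2}+|\tau/z|),
\]
which gives the coefficient in \eqref{aeq}. The remaining terms come from Taylor's formula.
\end{proof}

\subsection{The Slender Limit}
Replace $(d,q,n,\Lambda,\chi)$ by $(\ve d,\ve q,\ve^2n,\ve\Lambda,\ve\chi)$ in the slow system and let $\ve\to0$. We obtain
\begin{equation}\label{red}
d_s=Sd+\tfrac32n,\qquad q_s=3Sq+n,\qquad n_s=4Sn,\qquad S=d-\tfrac12q .
\end{equation}
Equations \eqref{aeq} and \eqref{peq} hold for \eqref{red} with $\tau=b_\pm=0$. Putting $n=f^4/4$ and $q=\xi f^3/4$ turns \eqref{red} into
\begin{equation}\label{feq}
(\log f)_{\xi\xi}=\tfrac14(f^2-\xi ff_\xi).
\end{equation}

\begin{prop}\label{slender}
System \eqref{red} has a real solution with $d=q=0$ and $n>0$ at some $s_0\in\R$, and with the following properties.
\begin{enumerate}
\item[(a)] It is holomorphic near the half-strip $\Re s\ge s_0$, $0\le\Im s\le\pi/8$. Also $S>0$ for $s>s_0$.
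\item[(b)] As $s\to+\infty$, the formal series with $\ve=0$ is an asymptotic expansion of $(v,l,j)$.
\item[(c)] There is $A>0$ such that, for large $|z|$, the function $a^0=v-\bar v$ satisfies $|a^0|\le A|z|^{-5/8}$ in the half-strip and $|a^0|\ge A^{-1}|z|^{-5/8}$ on $\Im s=\pi/8$.
\end{enumerate}
\end{prop}

The proof is in the appendix. The corresponding solution $f$ of \eqref{feq} is even and positive, and $f(\xi)/|\xi|\to1$.

\section{Solutions With A Conical End}\label{S3}

In the outer region let $\delta$ denote the difference from $\bar X$ in the variables of \eqref{sys2}. Put $u=(\delta\theta,\delta\kappa,\delta v)$ and $p=(\delta l,\delta j)$. Away from the turning point write
\[
u=\sum_{\iota\in\{0,\pm\}}u_\iota\,(-\lambda_\iota\cos\alpha,\,-\lambda_\iota^2\cos\alpha,\,1),\qquad
W=\big(u_0,u_+,u_-,(1+\tau)^{-1/3}\delta l,\delta j\big),
\]
where $\lambda_\iota$ is evaluated at $\tau/\cos\alpha$. We use the maximum norm for $W$. Since $\delta\theta=O((1+|\tau|)^{1/3}|W|)$, expanding \eqref{sys2} gives
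\begin{equation}\label{Weq}
W'=\operatorname{diag}(\lambda_0,\lambda_+,\lambda_-,0,0)W+\mathcal BW+O\big((1+|\tau|)^C|W|^2+\ve|z|^{-N-1}\big),
\end{equation}
with $|\mathcal B|\le C\ve$. This holds for real $\tau\ge\tau_1$, and for $|\tau|\ge1/2$ with $|\arg\tau|\le\pi/2$.

\begin{lemma}\label{outer}
For each real $w$ with $|w|\le z_1^{-N}$, there is a unique real solution on $[\sigma_1,\infty)$ with $u_0(\sigma_1)=w$ and $|W|\le2z^{-N}$. It depends continuously on $(\ve,w)$, and the components of $W$ other than $u_0$ are at most $(C/N)z^{-N}$. It extends holomorphically to the set $|\tau|\ge\tau_\infty$, $|\arg\tau|\le\pi/2$, where $\tau_\infty$ is an absolute constant, and there $|W|\le\frac12|z|^{-N}$.
\end{lemma}

\begin{proof}
Integrate $u_0$ from $\sigma_1$ and the other components from $+\infty$, in the norm $\sup z^N|W|$. By \eqref{signs} and $\int_\sigma^\infty\ve z^{-N}=z^{-N}/(4N)$, the term $\mathcal BW$ contributes a factor $C/N$ to the latter components. It contributes $o(1)$ to $u_0$, because $\lambda_0\le-\tau_1/2$. The remaining terms contribute $o(1)$. So the integral equation is a contraction, and its solution satisfies $u_0=o(z^{-N})$ at the point $\sigma_2$ where $\tau=1$.

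For $|\tau|\ge1$ and $|\arg\tau|\le\pi/2$, the number $-\lambda_0$ is bounded away from $0$ and lies in a closed subsector of the open right half-plane. The same contraction therefore works for holomorphic functions on
\[
|\Im\sigma|\le\min\{\pi/(8\ve),\ \nu_0\Re(\sigma-\sigma_2)\}
\]
for a small absolute $\nu_0>0$. Here $u_0$ is integrated along segments from $\sigma_2$, and the other components along horizontal rays. By uniqueness, the result extends the real solution.
\end{proof}

\begin{lemma}\label{trans}
At $|\tau|=\tau_1$, for $|W|\le\ve^{1/2}$,
\[
(a,\tp,b_\pm)=\big(u_0,\,p,\,(2+o(1))u_\pm\big)+O\big(\ve^{-C\beta}(\ve|W|+|W|^2+\ve z_1^{-N-1})\big).
\]
\end{lemma}

\begin{proof}
Use $(\theta,\kappa,v,\log\Lambda,\log\chi)$ as coordinates. Since $\tilde n/n$ is analytic, the passage to normal form coordinates extends analytically to $\chi=0$. Its first two derivatives are $O(\ve^{-C\beta})$. At the equilibrium with $\Lambda=\tau$, its differential intertwines the two linearizations up to $O(\tau^{m-C})$. It therefore respects their eigenspaces. It is the identity on those tangent to $\{b_\pm=0\}$, and the factor $2+o(1)$ comes from the linear part of $b_\pm$. The point $\bar X$ lies within $O(\ve^{1-C\beta})$ of this equilibrium. Taylor's formula and the last claim of Lemma~\ref{inner} finish the proof.
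\end{proof}

\begin{prop}\label{family}
There are $\ve_0>0$ and a set $\cZ$ of parameters $(\ve,w)$ with the following properties. For every $\ve_1\in(0,\ve_0)$, the set $\cZ$ has a connected subset that meets both $\ve=\ve_1$ and $\ve=\ve_0$. For $(\ve,w)\in\cZ$, the solution in Lemma~\ref{outer} extends to $[\sigma_0,\infty)$, with $\sigma_0$ continuous on $\cZ$, and
\begin{enumerate}
\item[(a)] $\tilde d=\tilde q=0$ at $\sigma_0$;
\item[(b)] $|b_\pm|\le\ve^{3N/4}$ on $[\sigma_0,\sigma_1]$, and $|a|,|\tp|\le z^{-N}$ in the inner region;
\item[(c)] as $\ve\to0$, $s(\sigma_0)\to s_0$, and $(\tilde d/\ve,\tilde q/\ve,\tilde n/\ve^2)$ converges in the core to the solution in Proposition~\ref{slender}.
\end{enumerate}
\end{prop}

\begin{proof}
{\bf (i)} By Lemmas \ref{outer} and \ref{trans}, at $\sigma_1$ we have
\[
a=w+o(z_1^{-N}),\qquad |\tp|\le(C/N)z_1^{-N},\qquad |b_\pm|\lesssim z_1^{-N}.
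\]
Follow the solution to the left as long as $z\ge Z$ and $|a|\le\frac12z^{-N}$. By \eqref{GOm}, $\Re\Omega_\pm\ge-C\ve$, so $|b_\pm|\le\ve^{(1-\beta)N-C}$. Hence $\mathsf e\lesssim z^{-N-2}$, and \eqref{peq} preserves a bound $|\tp|\le(C/N)z^{-N}$.

Where $|a|=\frac12z^{-N}$, equation \eqref{aeq} shows that $|z^Na|$ is strictly decreasing in $z$, since $Z$ is large. So every exit is transversal. Define $\mathfrak a(\ve,w)=Z^Na(Z)$ if the solution reaches $z=Z$. Otherwise let $\mathfrak a=\pm\frac12$, according to the sign of $a$ at the exit, or at $\sigma_1$ if the bound already fails there. Then $\mathfrak a$ is continuous, and $\mathfrak a=\pm\frac12$ for $w=\pm z_1^{-N}$.

{\bf (ii)} For $\ve=0$, the contraction argument of Lemma~\ref{outer} applies to \eqref{aeq}--\eqref{peq}. For each $|\mathfrak a|<\frac12$ it gives a unique solution on $[Z,\infty)$ with $Z^Na(Z)=\mathfrak a$ and $|a|,|\tp|\le z^{-N}$. By compactness and uniqueness, the solutions in (i) converge to these as $\ve\to0$. The solution in Proposition~\ref{slender} corresponds to a value $\mathfrak a_*=O(Z^{-2})$.

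For $\mathfrak a$ near $\mathfrak a_*$, the limiting solution crosses $q=0$ transversally near $s_0$. Let $\mathfrak d$ be the value of $d/\sqrt n$ there. Two solutions of \eqref{red} with the same $\mathfrak d$ differ by a scaling and a shift of $s$. The conditions $j\to0$ and $l\to0$ rule out both. Thus $\mathfrak d$ is an injective continuous function of $\mathfrak a$, and it changes sign at $\mathfrak a_*$.

{\bf (iii)} For small $\ve$ and $\mathfrak a$ near $\mathfrak a_*$, continuous dependence carries the solution through the core. There $\Omega_\pm=\pm i+O(\ve)$, so $b_\pm$ changes by a bounded factor. Define $\sigma_0$ by $\tilde q=0$, and put $\mathfrak d=\tilde d/\sqrt{\tilde n}$ at $\sigma_0$.

Outside a fixed small neighborhood of $\mathfrak a_*$, interpolate $\mathfrak d$ with the function $\pm(\mathfrak a-\mathfrak a_*)$ that has the same sign. The result is continuous on the rectangle $\ve_1\le\ve\le\ve_0$, $|z_1^Nw|\le1$. It has opposite signs on the sides $z_1^Nw=\pm1$. Its zero set $\cZ$ therefore contains a continuum joining the other two sides. On $\cZ$ we have $\mathfrak a\to\mathfrak a_*$ as $\ve\to0$, which gives (c).
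\end{proof}

\section{Continuation Into A Complex Strip}\label{S4}

We now work in the strip $0\le\Im\sigma\le\pi/(8\ve)$. On its \emph{top line}, $\tau$ is imaginary. Let $\sigma_*$ be the point of that line where $\tau=i\tau_*$. For $\tau_1\le|\tau|\le1$, expanding \eqref{sys2} gives
\begin{equation}\label{ueq}
\begin{gathered}
u'=(A(\tau)+\ve B)u+Q(u)+g,\\
Bu=(0,-\tfrac32\delta v,-4\delta v),\qquad Q(u)=(0,-2\tau(\delta v)^2,0),\\
g=O\big(|u|^3+\ve|u|^2+\ve^{2-\beta}|u|+\ve|p|+|p||u|+\ve^{N/2}\big).
\end{gathered}
\end{equation}

\subsection{The Turning Point}
Put $\rho=(|\tau-i\tau_*|+\ve^{2/3})^{-1/4}$.

\begin{lemma}\label{airy}
Let $u'=(A+\ve B)u+g$ on a horizontal segment $[\sigma_1,\sigma_2]$ in the strip, with $|\tau(\sigma_2)|=1$. Put
\[
\mathsf N=|u_+(\sigma_2)|+|u_-(\sigma_2)|+\int_{\sigma_1}^{\sigma_2}\rho|g|\,d\sigma .
\]
Then $|u|\le\ve^{-C\beta}\rho\,(|u_0(\sigma_1)|+\mathsf N)$. On the top line,
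\[
|u_-(\sigma_1)-\Gamma u_0(\sigma_1)|\le\ve^{-C\beta}\big(\ve|u_0(\sigma_1)|+\mathsf N\big),
\]
where $\Gamma=\Gamma(\ve)$ has a continuous logarithm with
\[
\Big|\log\Gamma-\int_{\sigma_1}^{\sigma_*}(\lambda_0-\lambda_-)\,d\sigma\Big|\le C\beta\log\frac1\ve .
\]
\end{lemma}

\begin{proof}
Remove a small fixed square in the $s$-plane centered at the turning point $s_*$. Outside it, two steps of diagonalization bring the matrix to $\operatorname{diag}(\lambda_\iota+\ve m_\iota)+O(\ve^2)$ with bounded $m_\iota$. The terms $\ve m_\iota$ change solutions by factors between $\ve^{C\beta}$ and $\ve^{-C\beta}$.

At $s_*$, the matrix $A$ has a $2\times2$ Jordan block and $(\lambda_--\lambda_0)^2$ has a simple zero. The formal splitting and Airy reduction theorems \cite[\S\S25, 26, 29]{Wa65} then give an invertible holomorphic transformation on the square, polynomial in $\ve$. Up to $O(\ve^2)$, it splits the system into a scalar equation with coefficient $\lambda_++O(\ve)$ and
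\[
\ve U_s=\Big[\Big(\frac{\lambda_0+\lambda_-}2+\ve\tilde m\Big)I+\varphi_s\begin{pmatrix}0&1\\ \varphi&0\end{pmatrix}\Big]U,\qquad
\tfrac23\varphi^{3/2}=\tfrac12\int_{s_*}^s(\lambda_--\lambda_0)\,ds .
\]
The conformal map $\varphi$ is real and increasing on the top line. Hence $\omega=\ve^{-2/3}\varphi$ satisfies $-\pi\le\arg\omega\le0$ in the strip. Up to a scalar factor, the solutions of this block are given by $\operatorname{Ai}(\omega)$ and $\operatorname{Ai}(e^{2\pi i/3}\omega)$. In this sector the two functions are bounded by $C(1+|\omega|)^{-1/4}\big|e^{\mp\frac23\omega^{3/2}}\big|$, respectively.

Integrate the coefficient of the first solution from the left, and the coefficients of the other two solutions from the right. By \eqref{signs}, the resulting kernels are bounded by $C\rho(\sigma)\rho(\hat\sigma)$, where $\hat\sigma$ is the variable of integration.

On the right side of the square, the two Airy solutions are pure $\lambda_0$ and $\lambda_-$ modes, up to relative errors $O(\ve)$. On the left side the second is still a pure $\lambda_-$ mode. The first is a $\lambda_0$ mode plus a $\lambda_-$ mode of at most comparable size. Thus $u_0$ is determined from left to right and $u_\pm$ from right to left, with one bounded transfer from $u_0$ to $u_-$. The neglected terms are absorbed because $\ve^2\int\rho^2\,d\sigma\le\ve^{1-C\beta}$. This proves the first estimate.

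On the top line, $\operatorname{Ai}(-y)=\pi^{-1/2}y^{-1/4}\big(\cos(\frac23y^{3/2}-\frac\pi4)+O(y^{-3/2})\big)$ for $y\to+\infty$. So on the left side of the square the ratio of the two modes is a fixed nonzero constant times $\exp\int_\sigma^{\sigma_*}(\lambda_0-\lambda_-)$, up to a relative error $O(\ve)$. Transporting this ratio to $\sigma_1$ defines $\Gamma$ and proves the second estimate.
\end{proof}

\subsection{The Phase of the Wave}

\begin{prop}\label{phase}
Let $(\ve,w)\in\cZ$, with $\ve_0$ small. The solution extends holomorphically to $\Re\sigma\ge\sigma_0$, $0\le\Im\sigma\le\pi/(8\ve)$, and $|X|\le\ve^{1/4}$ in the core. At $\sigma^\sharp=\sigma_0+i\pi/(8\ve)$ we have $b_-(\sigma^\sharp)\neq0$. This number has an argument $\Phi$ that is continuous on $\cZ$ and satisfies
\begin{equation}\label{Phi}
\Phi=\frac1{4\ve}\Big(\log\frac1\ve+O(1)\Big).
\end{equation}
\end{prop}

\begin{proof}
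Choose an absolute $\nu>0$ with $\Re\lambda_0\le-2\nu$ for $|\tau|\ge\frac12$. Let $\sigma_{1/2}$ be the real point where $\tau=\frac12$. Suppose that the solution extends to $0\le\Im\sigma\le h$ and satisfies there
\begin{align}
&|b_\pm|\le\ve^{1/3}\ \text{ for }|\tau|\le\tau_1,\quad |\by|\le\ve^{1/2}&&\text{in the core},\tag{B1}\\
&|a|\le2A|z|^{-5/8},\quad|\tp|\le|z|^{-9/8}&&\text{in the inner region},\tag{B2}\\
&|u|\le\ve^{3/5}\rho,\quad|p|\le\ve^{9/8}&&\text{for }\tau_1\le|\tau|\le1,\tag{B3}\\
&|W|\le\ve^{1/3}e^{-\nu\Re(\sigma-\sigma_{1/2})}+|z|^{-N}&&\text{for }|\tau|\ge\tfrac12.\tag{B4}
\end{align}
This holds for $h=0$. We will improve each bound by a fixed factor on every horizontal line of height at most $h$. Lemma~\ref{outer} takes care of $|\tau|\ge\tau_\infty$, and the rest of the domain is compact. Local existence then allows $h$ to increase to $\pi/(8\ve)$.

{\bf (i) The core.} The mode $b_+$ decays in the upward direction. Integrating \eqref{NF} upward from the real axis gives $|b_+|\lesssim\ve^{3N/4}$ for $|\tau|\le\tau_1$. So $\by$ solves the slow system up to $O(\ve^{N/2})$. By Propositions \ref{slender}(a) and \ref{family}(c), the rescaled $\by$ converges to the slender solution throughout the core. In particular, $\by=O(\ve)$ there, and $a=a^0+o(1)$ at $|z|=Z$.

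{\bf (ii) The slow mode.} Put $\hat a=a-\tau f_0a^2/\lambda_0$. By \eqref{aeq} and (B2),
\[
\hat a_z=\Big(\frac{\lambda_0}\tau-\frac5{8z}\Big)\hat a+|z|^{-5/8}\,O\big(|z|^{-9/8}+|\tau/z|\big).
\]
On a horizontal line $z$ moves radially. The last factor has integral $O(Z^{-1/8})+o(1)$. Since $\Re\lambda_0\le0$, we obtain $|a|\le\frac32A|z|^{-5/8}$. On the top line $\Re\lambda_0=0$, so Proposition~\ref{slender}(c) gives
\begin{equation}\label{atop}
a(\sigma_1)=a^0(iZ)\Big(\frac Z{z_1}\Big)^{5/8}\exp\Big(\int_{|z|=Z}^{\sigma_1}\lambda_0\,d\sigma\Big)\big(1+O(Z^{-1/8})+o(1)\big).
\end{equation}
Also, \eqref{aeq} gives $a=(\tau/\lambda_0)a_z+O(|z|^{-5/4})$. We use this below to integrate by parts.

{\bf (iii) The range $\tau_1\le|\tau|\le1$.} We first remove the quadratic term in \eqref{ueq}. The operator $\mathcal L\cQ=D\cQ(u)Au-A\cQ(u)$ on quadratic maps has the eigenvalues $\lambda_\iota+\lambda_{\iota'}-\lambda_{\iota''}$. The roots sum to zero. So for $\tau\ne0$ in our quadrant, one of these eigenvalues vanishes only when the roots are $-i/\sqrt7$, $-2i/\sqrt7$, $3i/\sqrt7$. This happens at $\tau=i\tau_2$ with $\tau_2=6/(7\sqrt7)\ne\tau_*$, where $2\lambda_0-\lambda_-$ has a simple zero.

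Let $\cQ=\psi\mathcal L^{-1}Q$, where the cutoff $\psi$ vanishes for $|\tau-i\tau_2|\le\ve^{1/2}$ and equals $1$ for $|\tau-i\tau_2|\ge2\ve^{1/2}$. With $D=|\tau-i\tau_2|+\ve^{1/2}$, we have
\[
|\cQ|\le\ve^{-C\beta}D^{-1},\qquad|\cQ'|\le\ve^{1-C\beta}D^{-2}.
\]
The function $\hat u=u-\cQ(u)=u+o(|u|)$ satisfies $\hat u'=(A+\ve B)\hat u+\hat g$, where
\[
|\hat g|\lesssim(1-\psi)|u|^2+|\cQ'||u|^2+|\cQ||u|\big(\ve|u|+|u|^2+|g|\big)+|g| .
\]
Insert (B3) and use $d\sigma=d|\tau|/(4\ve|\tau|)$. Up to factors $\ve^{-C\beta}$, the first two terms contribute $\ve^{6/5-1/2}$ to $\int\rho|\hat g|$. The cubic terms contribute $\ve^{9/5-1}$, the term $|p||u|$ contributes $\ve^{9/8+3/5-1}$, and the rest contribute less. Hence $\int\rho|\hat g|\le\ve^{7/10-C\beta}$.

By (B4), $W=O(\ve^N)$ at $|\tau|=1$. By (ii) and Lemma~\ref{trans}, $|u_0(\sigma_1)|\le\ve^{5/8-C\beta}$. Lemma~\ref{airy} now gives $|u|\le\ve^{5/8-C\beta}\rho$. This improves the first bound in (B3) when $\beta$ is small. On the top line, Lemmas \ref{airy} and \ref{trans} also give
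\begin{equation}\label{conn}
b_-(\sigma_1)=(2+o(1))\,\Gamma a(\sigma_1)+O(\ve^{7/10-C\beta}).
\end{equation}

Next, \eqref{sys2} gives $\delta j'=-3\ve\,\delta v$ and $\delta l'=\ve(4\delta j-13\delta v)$, with errors
\[
O\big(\ve(|u|+|p|)^2+\ve^{2-\beta}(|u|+|p|)+\ve^{N/2}\big).
\]
By \eqref{ueq}, $\tau\,\delta v=(\delta\kappa-\delta v)'+O(|u|^2+\ve|u|+|g|)$. Substitute this and integrate by parts from $|\tau|=1$, first for $\delta j$ and then for $\delta l$. We obtain $|p|\le\ve^{6/5-C\beta}$, which improves the second bound in (B3).

{\bf (iv) The remaining slow variables and the tail.} By Lemma~\ref{trans}, $|\tp(\sigma_1)|\le\ve^{6/5-C\beta}$. Integrate \eqref{peq} from $\sigma_1$ to the left, treating $a/z$ by parts as in (ii). This gives $|\tp|\lesssim|z|^{-5/4}+\ve^{6/5-C\beta}$, which improves (B2).

For (B4), use \eqref{Weq} and integrate $u_0$ from $|\tau|=\frac12$, where it is $O(\ve^{3/5})$. Integrate the other components from $+\infty$. As in Lemma~\ref{outer}, the right side of (B4) is reproduced with the factor $C/N+o(1)$.

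{\bf (v) The wave.} By \eqref{GOm} and (B2), in the inner region
\[
\Omega_-=\lambda_-(\tau)-\tfrac34\ve+\tau f_1(\tau)a+O\big(|\tau||z|^{-9/8}+|\tau|^2/|z|\big),
\]
with $f_1$ analytic. Since $d\sigma=dz/\tau$, the last term has a bounded integral. So does $\tau f_1a$, after integration by parts. In the core, $\Omega_-=-i+O(\ve)$. Therefore, to the left of $\sigma_1$,
\begin{equation}\label{transport}
\int_\sigma^{\sigma_1}\Omega_-\,d\sigma=\int_\sigma^{\sigma_1}\lambda_-\,d\sigma-\frac3{16}\log\frac{z_1}{|z|}+O(1).
\end{equation}
By \eqref{NF} and \eqref{signs}, $|b_-|\lesssim\ve^{3/5-3/16}\le\ve^{2/5}$. This improves (B1) and completes the continuation.

{\bf (vi) The phase.} On the top line, \eqref{atop} and Lemma~\ref{airy} give $|\Gamma a(\sigma_1)|\ge\ve^{5/8+C\beta}$. The error in \eqref{conn} is thus relatively small, and so is the remainder in \eqref{NF}. Hence
\[
b_-(\sigma^\sharp)=(2+o(1))\,\Gamma a(\sigma_1)\exp\Big(-\int_{\sigma^\sharp}^{\sigma_1}\Omega_-\,d\sigma\Big).
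\]
Insert \eqref{atop}. Every factor then has a continuous logarithm on $\cZ$, which defines $\Phi$. Finally, $\lambda_0=O(\tau)$, $\lambda_-=-i+O(\tau)$ and $\int^{\sigma_*}|\tau|\,d\sigma=O(1/\ve)$. By \eqref{transport}, $\Phi=\Re\sigma_*-\sigma_0+O(1/\ve)$. Since $\Re\sigma_*=O(1/\ve)$ and $4\ve\sigma_0=\log\ve+O(1)$, this is \eqref{Phi}.
\end{proof}

\section{Existence Of Infinitely Many Profiles}\label{S5}

\begin{lemma}\label{sym}
If $(\ve,w)\in\cZ$ and $b_-(\sigma^\sharp)$ is real, then $\mathsf RX(\sigma_0)=X(\sigma_0)$.
\end{lemma}

\begin{proof}
Extend $X$ below the real axis by conjugation. Let $\Delta=(\Delta_+,\Delta_-,\Delta_\by)$ be the difference, in normal form coordinates, of the solutions $X(\sigma)$ and $\mathsf RX(2\sigma_0-\sigma)$. On the segment $\sigma=\sigma_0+ih$ we have $\Delta_-=2i\Im b_-$. At $h=0$ we have $\Delta_\by=0$ and $\Delta_+=-\Delta_-$.

Along the segment $d\Delta/dh=(\operatorname{diag}(-1,1,J)+o(1))\Delta$, where $J$ is a constant nilpotent matrix. Choose the norm on $\by$ so that $|J|\le\frac14$. Then the cone $|\Delta_-|\ge\max\{|\Delta_+|,|\Delta_\by|\}$ is invariant, and $|\Delta_-|$ is nondecreasing in it. Since $\Delta_-(\sigma^\sharp)=0$, it follows that $\Delta(\sigma_0)=0$.
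\end{proof}

\begin{thm}[Infinitely Many Profiles]\label{main}
For every sufficiently large integer $k$ there is an even, real analytic solution $R_k:\R\to(0,\infty)$ of \eqref{profile} with the following properties.
\begin{enumerate}
\item[(a)] The $R_k$ are pairwise distinct and strictly increasing on $(0,\infty)$. For some $c_k>0$,
\[
R_k(\xi)=c_k|\xi|+O(|\xi|^{-3})\qquad\text{as }|\xi|\to\infty .
\]
\item[(b)] $4\pi k\,c_k=\log(1/c_k)+O(1)$. In particular, $c_k\sim\dfrac{\log k}{4\pi k}$.
\item[(c)] $c_k^{-1/2}R_k(c_k^{-1/2}\xi)\to f(\xi)$ locally uniformly as $k\to\infty$, where $f$ is the solution of \eqref{feq} given by Proposition~\ref{slender}.
\end{enumerate}
Consequently, each $(T-t)^{1/4}R_k\big(x/(T-t)^{1/4}\big)$ is a smooth positive solution of \eqref{ASD} for $t<T$. It pinches off at $x=0$ and converges uniformly to $c_k|x|$ as $t\uparrow T$.
\end{thm}

\begin{proof}
By \eqref{Phi}, $\Phi$ is bounded on the part of $\cZ$ with $\ve=\ve_0$, and tends to $+\infty$ as $\ve\to0$. By Proposition~\ref{family}, it takes the value $\pi k$ at some $(\ve_k,w_k)\in\cZ$ for every large $k$. Lemma~\ref{sym} shows that the corresponding orbit is symmetric. It has $n>0$, and $\theta$ is small. So it defines an even, positive, analytic solution $R_k$ of \eqref{profile}.

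For $\sigma>\sigma_0$ we have $\theta>0$. In the core this follows from the $C^1$ convergence of $\theta/\ve$ to $S$, where $S>0$ for $s>s_0$ and $S_s(s_0)>0$. Elsewhere $\theta=\alpha(1+O(1/z))$. At infinity, $r/x=\chi e^{-v}=c(1+O(1/z))$, and $x^4=4q^4/n^3$ is comparable to $z$ for fixed $\ve$. This gives the expansion in (a).

The profile determines $\ve$ through its slope and the origin of $\sigma$ through $l\to0$. It therefore determines $w$ and $\Phi$. So different $k$ give different profiles. Claim (b) is \eqref{Phi} with $c=\ve+O(\ve^3)$. Claim (c) follows from Proposition~\ref{family}(c), which extends to every bounded $s$-interval by continuous dependence.
\end{proof}

\section{Appendix}

Here we prove Proposition~\ref{slender}. The notation below is local to this section. The symbol $O^*(x)$ stands for a quantity of modulus at most $x$.

\medskip
{\bf (i) Reformulation.} For \eqref{red} put $\zeta=\Lambda/(4\chi)$, $K=1/\chi$, $\Theta=4(s-s_0)$ and $Y=e^{2v}$. Define
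\[
\omega=\frac{Y-1}{Y^{3/4}},\qquad\mu=\frac{Y-1}{Y+3},\qquad H=\frac{4Y^{3/2}}{Y+3},\qquad h=KH .
\]
The system becomes
\begin{equation}\label{om}
\begin{gathered}
\zeta\omega_\zeta=-\zeta\omega+\frac{3-Y}{4Y^{3/4}}=:-\Big(\zeta+\frac58\Big)\omega+\frac12+\cN(\omega),\\
\zeta K_\zeta=\tfrac32\mu K,\qquad\zeta\Theta_\zeta=h .
\end{gathered}
\end{equation}
Let $\rho_0=2\cdot3^{-3/4}<0.8774$. On the disc $|\omega|<2\rho_0$, $Y$ is a holomorphic function of $\omega$ that omits $(-\infty,0]$. Also $\Im Y$ has the sign of $\Im\omega$. Lagrange inversion and differentiation give
\begin{gather*}
\mu=\frac13\sum_{n\ge1}\binom{3n/4}{n}\omega^n=\frac\omega4+\frac{\omega^2}8+\frac{5\omega^3}{128}+\dots,\\
\cN_\omega=\tfrac38\mu,\qquad(\log H)_\omega=(5-3\mu)\mu/\omega .
\end{gather*}
Raising $n$ by four multiplies the modulus of a coefficient of $\mu$ by less than $27/256$, which controls the tails. Summing absolute values, for $|\omega|\le\rho_0$ we find
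\begin{equation}\label{series}
\begin{aligned}
\cN&=O^*(.0641|\omega|^2),&\log H&=\tfrac54\omega+\tfrac7{32}\omega^2+O^*(.04|\omega|^2),\\
\tfrac32\mu&=\tfrac38\omega+O^*(.26|\omega|^2),\quad&4\mu&=\omega+\tfrac12\omega^2+\tfrac5{32}\omega^3+O^*(.038).
\end{aligned}
\end{equation}
For $|\omega|\le.53$ we find in the same way
\begin{equation}\label{lip}
(\log H)_\omega=\tfrac54+O^*(|\omega|/2),\qquad\tfrac32\mu_\omega=\tfrac38+O^*(|\omega|/2).
\end{equation}
The first equation in \eqref{om} is of Briot--Bouquet type. It has a unique holomorphic solution near $0$ with $\omega(0)=\rho_0$, that is, with $Y(0)=3$. This solution has $\omega_\zeta(0)=-\frac23\rho_0$.

\medskip
{\bf (ii) Invariant bounds.} Along rays from the origin,
\begin{equation}\label{ray}
\frac{d\log\omega}{d\log|\zeta|}=-\zeta+\frac1{2(Y-1)}-\frac14 .
\end{equation}
If $\Re\frac1{Y-1}>\frac12$, then $|Y-1|<2$ and $|Y|^2>1+2|Y-1|^2$, which forces $|\omega|<\rho_0$. Hence $\omega$ is holomorphic for $\Re\zeta>-\log2$, and
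\begin{equation}\label{lyap}
|\omega|\le\rho_0e^a,\qquad|\mu|\le\frac{e^a}{\sqrt{12-3e^{2a}}},\qquad\text{where }a=\max\{0,-\Re\zeta\}.
\end{equation}
The bound on $\mu$ follows from $\omega^4=256\mu^4/((1-\mu)(1+3\mu)^3)$ and the inequality $|1-\mu||1+3\mu|^3\le3(1+3|\mu|^2)^2$, which is an instance of AM--GM. This bound is convex in $a$, and its integral over $[0,a]$ is
\[
\mathfrak m(a)=\big(\arcsin(e^a/2)-\pi/6\big)/\sqrt3 .
\]
By convexity, $\mathfrak m(a)/a\le\frac13+\frac25a$ for $a\le.55$, and $\mathfrak m(a)/a\le.71$ for $a\le\frac23$.

The imaginary part of \eqref{ray} shows that $-\Im\zeta\le\arg\omega<0$ for $0<\Im\zeta\le\frac32$. Indeed, $\arg\omega$ decreases when it is $0$, and $\Im\frac1{Y-1}>0$ when $\Im\omega<0$. Also $\omega$ cannot tend to $0$ within this sector. Similarly, $\omega>0$ for real $\zeta$.

Variation of constants gives
\begin{equation}\label{volt}
\omega(\zeta)=\int_0^1t^{-3/8}e^{-\zeta(1-t)}\big(\tfrac12+\cN(\omega(t\zeta))\big)\,dt .
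\end{equation}
In particular, $\omega=O(1/\Re\zeta)$ as $\Re\zeta\to\infty$. We define $K=\exp\big(-\frac32\int_\zeta^\infty\mu\,d\zeta/\zeta\big)$ and $\Theta=\int_0^\zeta h\,d\zeta/\zeta$. Since $\mu(0)=\frac13$, both $K/\sqrt\zeta$ and $h/\sqrt\zeta$ are holomorphic and nonzero for $\Re\zeta>-\log2$. So $\Theta$ is a locally biholomorphic function of $\sqrt\zeta$. The functions
\[
q=4\zeta K^{-1}Y^{-3/2},\qquad d=qY/2,\qquad n=4\zeta K^{-2}Y^{-2}
\]
are holomorphic in $\sqrt\zeta$ and solve \eqref{red}. They have the required values at $\zeta=0$, and $S>0$ for $\zeta>0$.

By \eqref{volt}, Watson's lemma and induction, $\omega$, $K$ and $e^\Theta/\zeta$ have asymptotic series in $1/\zeta$ on the positive axis. Choose $s_0$ so that $z/\zeta\to1$. Claim (b) then follows from the uniqueness of the formal series.

The main task is to invert $\Theta$ on the half-strip $\Re\Theta\ge0$, $0\le\Im\Theta\le\pi/2$. For this we bound $\Im\Theta$ from below on a contour.

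\medskip
{\bf (iii) Approximation of $\omega$.} Let $\omega_0$ be the right side of \eqref{volt} with $\cN$ omitted, and put $\omega_1=\frac1{2\zeta}+\frac3{16\zeta^2}$. For $\zeta=i\eta$, $\eta>0$, we have $|\omega-\omega_0|\le\frac85\cdot.0641\rho_0^2\le.079$. Rotating the contour gives
\[
\omega_0=\tfrac12\Gamma(\tfrac58)\eta^{-5/8}e^{i(5\pi/16-\eta)}+\frac1{2\zeta}\int_0^\infty\Big(1-\frac t\zeta\Big)^{-3/8}e^{-t}\,dt,
\]
where $\frac12\Gamma(\frac58)=.71726\ldots$. Therefore
\begin{equation}\label{axis}
\omega(i\eta)=\tfrac12\Gamma(\tfrac58)\eta^{-5/8}e^{i(5\pi/16-\eta)}+\omega_1(i\eta)+O^*(.079+.258\eta^{-3}).
\end{equation}

On the ray $\zeta=x+i\eta$, $x\ge0$, the function $e=\omega-\omega_1$ satisfies
\begin{equation}\label{eeq}
e_\zeta+\Big(1+\frac5{8\zeta}\Big)e=\frac{33}{128\zeta^3}+\frac{\cN}\zeta .
\end{equation}
By \eqref{axis}, $|e(i\eta)|\le R(\eta):=.7173\eta^{-5/8}+.079+.258\eta^{-3}$. So $|e|$ is at most $R\exp(-x)+e_2$, where $e_2$ is the convolution of $\exp(-x)$ with the modulus of the right side of \eqref{eeq}.

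Let $\|\cdot\|_p$ be the $L^p$ norm on the ray with the decreasing weight $w=\eta/|\zeta|$. The inequalities of Young and Minkowski give
\begin{gather*}
\|\omega\|_2\le P:=\frac{.5\eta^{-1/2}+.154\eta^{-3/2}+.189\eta^{-5/2}+R/\sqrt2}{1-.057/\eta},\\
\|e_2\|_1\le.203\eta^{-2}+.065P^2/\eta .
\end{gather*}
Integrating $\mu/\zeta$ along the ray, we obtain
\begin{equation}\label{Kest}
\begin{gathered}
\log K(i\eta)=\frac{3i}{16\eta}+\frac9{256\eta^2}+O^*(r(\eta)),\\
r=\eta^{-1}\big[\tfrac38(R+.203\eta^{-2}+.065P^2/\eta)+.26P^2\big].
\end{gathered}
\end{equation}
The functions $R$, $P$ and $r$ are decreasing for $\eta\ge\frac32$.

We also need a lower bound for $|\omega|$. Suppose that $|\omega-\omega_0|(it)\le.3t^{-5/8}$ for $t\le\eta$. Then $|\omega(it)|\le\min\{\rho_0,1.02t^{-5/8}+1/(2t)\}$ for those $t$, and \eqref{volt} gives
\[
\eta^{5/8}|\omega-\omega_0|(i\eta)\le.0641\int_0^\eta t^{-3/8}|\omega(it)|^2\,dt\le.23 .
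\]
By continuity, this holds for all $\eta$. Hence $|\omega(i\eta)|\asymp\eta^{-5/8}$ for large $\eta$. Now integrate \eqref{eeq} horizontally, and use $\omega=O(1/\Re\zeta)$ where $\Re\zeta\ge\Im\zeta$. For large $|\zeta|$ with $\Re\zeta\ge-\frac23$ and $\Im\zeta\ge0$, we obtain
\begin{equation}\label{asym}
\omega=O\big(|\zeta|^{-5/8}e^{-\Re\zeta}+|\zeta|^{-1}\big),\qquad\Theta=\log\zeta-4s_0+O(|\zeta|^{-1}).
\end{equation}
Moreover, $|\omega|\asymp|\zeta|^{-5/8}$ when $\Re\zeta$ stays bounded.

\medskip
{\bf (iv) The contour near the origin.} Put $\phi=\arg(h/\sqrt\zeta)$. For $0<\Im\zeta\le\frac32$ we have $\Im Y<0$ by (ii). So $\Im\mu<0$ and $\arg H<0$, and hence $\phi<0$. By \eqref{om},
\begin{equation}\label{phi}
-\phi=\Im\int_0^\zeta4\mu\,d\zeta+\arg\big(\sqrt Y+3/\sqrt Y\big),
\end{equation}
and the last term lies in $(-\pi/2,\pi/2)$.

Let $\Pi$ be the arc of the parabola $|\zeta|=1.1+\Re\zeta$ from $-.55$ to $1.1i$. On $\Pi$, with $a=-\Re\zeta$, the integral in \eqref{phi} has modulus at most $4(1.1-a)(\frac13+\frac25a)<\pi/2$. So $-\pi<\phi<0$. Since $\sqrt\zeta$ moves horizontally to the right along $\Pi$, the function $\Im\Theta$ decreases along it.

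Next let $\zeta=i\eta$ with $1.1\le\eta\le1.5$. Then $|Y|\le3$, so the last term in \eqref{phi} is nonnegative. The function $\omega_0$ is the Laplace transform of the positive measure $\frac12(1-t)^{-3/8}dt$ on $[0,1]$. Its moments are $m_0=\frac45$ and $m_n=m_{n-1}n/(n+\frac58)$. Applying $\cos y\ge1-y^2/2$ to the convolution powers of this measure gives
\[
\Re\big(\omega_0+\tfrac12\omega_0^2+\tfrac5{32}\omega_0^3\big)(it)\ge1.2-.606t^2 .
\]
By \eqref{series} and $|\omega-\omega_0|\le.079$, replacing the left side by $4\Re\mu$ costs at most $.215$. Therefore
\[
\pi/4<.985\eta-.202\eta^3\le-\phi\le2+\pi/2 .
\]
So $\Im h<0$, and $\Im\Theta(i\eta)$ decreases on $[1.1,1.5]$.

\medskip
{\bf (v) The range $1.5\le\eta\le4$.} By \eqref{series} and \eqref{Kest},
\[
\arg h(i\eta)\le\Im\omega\,\big(\tfrac54+\tfrac7{16}\Re\omega\big)+.04|\omega|^2+\frac3{16\eta}+r(\eta).
\]
On $[0,\pi]$, the function $\Re\omega_0(i\eta)$ is decreasing and $-\Im\omega_0(i\eta)$ is concave. The series $\omega_0=\sum m_n(-\zeta)^n/n!$ gives, to three decimals, the values $.578$, $.630$, $.594$, $.486$ for $-\Im\omega_0$ at $\eta=1.5$, $2$, $2.5$, $3$. It gives $.211$, $-.002$, $-.173$ for $\Re\omega_0$ at $\eta=2$, $2.5$, $3$. These values yield the first three rows of the table, and \eqref{axis} yields the last two.
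\[
\begin{array}{c|c|c|c|c}
\eta&-\Im\omega\ge&\Re\omega\ge&r\le&\arg h\le\\\hline
{[1.5,2]}&.49&.13&.43&-.05\\
{[2,2.5]}&.51&-.09&.23&-.26\\
{[2.5,3]}&.40&-.26&.14&-.20\\
{[3,3.5]}&.24&-.48&.10&-.05\\
{[3.5,4]}&.077&-.43&.074&.06
\end{array}
\]
In the last row we also used $|\omega|\le.572$. There $\Re\omega\le-.17$, so $|h|\le1$. In the second and third rows, \eqref{series} and \eqref{Kest} give $|h|\ge\frac12$. In all rows, $|\arg h|<2$.

Since $\partial_\eta\Im\Theta(i\eta)=\Im h/\eta$, we conclude that $\Im\Theta(i\eta)$ decreases on $[1.5,3.5]$. It drops by at least $.046$ on $[2,3]$. On $[3.5,4]$ its derivative is at most $.06/\eta$.

\medskip
{\bf (vi) The range $\eta\ge4$.} Let $h_1$ be defined like $h$, with $\omega_1$ in place of $\omega$. For $|\zeta|\ge4$, the series in (i) give
\[
\log h_1=\frac7{16\zeta}+\frac{59}{256\zeta^2}+O^*(.05|\zeta|^{-3}).
\]
Hence $-\Im\int_{i\eta}^{i\infty}(h_1-1)\,d\zeta/\zeta\ge.43/\eta$. On the ray $\zeta=x+i\eta$, the same expansion gives $|h_1|\le1.06$, $|h_1|w\le1.01$ and $-.12\le\arg h_1\le0$. So the angle $\vartheta=\arg(ih_1/\zeta)$ satisfies
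\[
\cos\vartheta\ge\max\{.99w,\ .9928-x^2/32\}.
\]
Writing $h=h_1\exp u$, we obtain
\begin{equation}\label{M}
\eta\Big(\Im\Theta(i\eta)-\frac\pi2\Big)\ge.43+\int_0^\infty\Re\big(e^{i\vartheta}(e^u-1)\big)\,|h_1|w\,dx .
\end{equation}

On the ray we have $R\le.385$, $|\omega_1|\le.1368$ and $|\omega|\le.53$. By \eqref{lip},
\[
|u|\le1.3184|e|+\tfrac14|e|^2+\int_x^\infty\big(.4434|e|+\tfrac14|e|^2\big)\frac{dx}{|\zeta|}.
\]
From (iii), $e_2\le.0085$, $\|e_2\|_1\le.0177$ and $\int e_2\,dx\le.0212$. Also $w\operatorname{arsinh}(x/\eta)\le.67$. With Fubini's theorem, these bounds give
\[
|u|\le\varrho:=.551\exp(-x)+.042\exp(-2x)+\varrho_2,
\]
where $0\le\varrho_2\le.03w$ and $\|\varrho_2\|_1\le.036$. In particular, $\varrho\le.63w\le\cos\vartheta$.

Since $|\tanh(u/2)|\le\tan(\varrho/2)$, the point $e^u$ lies in the disc with center $\sec\varrho$ and radius $\tan\varrho$. Thus
\[
-\Re\big(e^{i\vartheta}(e^u-1)\big)\le\tan\varrho-(\sec\varrho-1)\cos\vartheta\le\varrho-\tfrac12\varrho^2\cos\vartheta+\tfrac13\varrho^3 .
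\]
The last polynomial has derivative in $[0,1]$ on $[0,\cos\vartheta]$. At $\varrho=.55\exp(-x)$, its integral over $x$ is at most $.4946$. The integral in \eqref{M} is therefore at least
\[
-1.01(.4946+.022)-1.06\cdot.036\ge-.56 .
\]
So $\Im\Theta(i\eta)\ge\pi/2-.13/\eta$ for $\eta\ge4$. Together with (iv) and (v), this shows that
\begin{equation}\label{contour}
\begin{aligned}
\Im\Theta&>\frac\pi2&&\text{on }\Pi\cup i[1.1,2],\\
\Im\Theta(i\eta)&\ge\frac\pi2-\frac{.142}{\max\{\eta,3.5\}}&&\text{for }\eta\ge2 .
\end{aligned}
\end{equation}

\medskip
{\bf (vii) Inversion of $\Theta$.} For $\Theta_0\ge0$, lift the segment $[\Theta_0,\Theta_0+i\pi/2]$ through $\Theta$, starting on the nonnegative real $\zeta$-axis. The lift cannot return to the positive axis, where $\Im\Theta=0$. It meets the negative axis only if $\Theta_0=0$, and then it runs along that axis. By \eqref{asym} it cannot escape to infinity. By \eqref{contour} it cannot reach $\Pi\cup i[1.1,2]$.

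So the lift exists in full, unless it reaches a point $i\eta$ with $\eta\ge2$. In that case, the part of the segment that remains has length at most $.142/\max\{\eta,3.5\}$. Parametrize the rest of the lift by its arc length $\ell$ in the $\zeta$-plane. It suffices to show that $\ell$ cannot reach $\frac23<\log2$.

For $\ell\le\frac23$ we have $|\omega|\le\rho_0e^\ell$. So $|Y|\ge y$, where $y\in[.3,.488]$ solves $(1-y)y^{-3/4}=\rho_0e^\ell$. On this interval $4(1-y)y^{3/4}/(3+y)\ge.342$. Hence
\[
|H|\ge\frac{4y^{3/2}}{3+y}\ge.389e^{-\ell}.
\]
Also $|\zeta|\le\eta e^{\ell/\eta}$, and \eqref{lyap} gives $|K|\ge|K(i\eta)|\exp\big(-1.065\ell/(\eta-\frac23)\big)$. Reaching $\ell=\frac23$ therefore requires a $\Theta$-length of at least
\[
.389\,\frac{|K(i\eta)|}\eta\int_0^{2/3}e^{-\gamma(\eta)\ell}\,d\ell,\qquad\gamma(\eta)=1+\frac1\eta+\frac{1.065}{\eta-2/3}.
\]
For $\eta\ge3.5$ we have $|K(i\eta)|\ge e^{-.074}$ by \eqref{Kest}, so this length is at least $.145/\eta$.

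For $2\le\eta\le3.5$, compare with $\eta=3.5$. Since $|\mu|\le\frac13$ on the imaginary axis, the factor $|K(i\eta)|/\eta$ is larger by at least $(3.5/\eta)^{1/2}$. By Jensen's inequality, the integral is multiplied by at least
\[
\exp\big(-(\gamma(\eta)-\gamma(3.5))/3\big)\ge(\eta/3.5)^{1/2}.
\]
So the length is at least $.145/3.5$. In both cases it exceeds what remains of the segment. Every segment therefore lifts within $\Re\zeta\ge-\frac23$, which proves (a).

Finally, \eqref{asym} gives $z=\zeta+O(1)$ on the half-strip. On its top line $\Re z=0$, so $\Re\zeta$ is bounded there. Since $v=\omega/2+O(\omega^2)$ and $\bar v=O(1/z)$, claim (c) follows from (iii). \qed

\end{document}
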